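\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\bbf}{\mathbb{F}}
\newcommand{\bbk}{\mathbb{K}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbn}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\La}{\Lambda}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\lmod}{\text{-}\mathrm{mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ch}{ch}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\title{Strict wildness of cyclotomic KLR algebras\\ with many simple modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

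\begin{document}
\maketitle

\begin{abstract}
We show that strict wildness of a cyclotomic KLR algebra can be detected by counting simple modules.
In any symmetric Kac--Moody type and any characteristic, if $R^{\La'}(\beta')$ has at least two simple modules and $R^{\La''}(\beta'')$ has at least three, then $R^{\La'+\La''}(\beta'+\beta'')$ is strictly wild.
It follows that in each finite type $ADE$ all cyclotomic KLR algebras with sufficiently many simple modules are strictly wild.
The same holds in affine type $ADE$ when the highest weight is not fundamental, and for blocks of integral Ariki--Koike algebras of all levels with a fixed quantum characteristic $e\geq 3$.
\end{abstract}

\section{Introduction}

Fix an algebraically closed field $\bbf$ and a Kac--Moody algebra $\fg$ with symmetric Cartan matrix.
The cyclotomic Khovanov--Lauda--Rouquier (KLR) algebras $R^\La(\beta)$ over $\bbf$ categorify the integrable highest weight module $V(\La)$.
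We always use the standard parameters, recalled in Section~\ref{sec:background}.
The number of simple $R^\La(\beta)$-modules is the weight multiplicity
\[
m(\La,\beta)=\dim V(\La)_{\La-\beta}.
\]
In affine type $A$ these algebras include the blocks of symmetric groups, of Hecke algebras of type $A$ and of integral Ariki--Koike algebras \cite{BK,LM}.

Ariki, Lyle and Speyer \cite{ALS} showed that, in quantum characteristic $e\geq3$, a block of a type $A$ Hecke algebra has infinitely many bricks as soon as its weight is at least $2$.
Speyer then strengthened this as follows.

\begin{thm}[\cite{Sp}]\label{thm:speyer}
For $e\geq 3$, every block of weight at least $2$ of a type $A$ Hecke algebra is strictly wild, except possibly for one Scopes class with $e=3$ and weight $2$.
\end{thm}

Ariki, Lyle, Speyer and Wang \cite{ALSW} have since decided brick-finiteness for most blocks of type $B$ Hecke algebras with $e\geq 3$.
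These three papers proceed mainly by locating patterns in graded decomposition matrices, one family of blocks at a time.
Two things make it hard to go further.
Specht modules and abacus combinatorics are unavailable for general $\fg$.
Also, bricks behave badly under induction and restriction, so the usual reduction to one block in each Weyl group orbit cannot be used.

Our main result is a criterion that involves only weight multiplicities.
It therefore applies to a whole Weyl group orbit at once, and is independent of the characteristic.

\begin{thm}\label{thm:main}
Let $\fg$ be any symmetric Kac--Moody algebra.
Suppose that $(\La,\beta)=(\La',\beta')+(\La'',\beta'')$, where $\La'$ and $\La''$ are dominant and $m(\La',\beta')\geq 2$.
\begin{enumerate}
\item If $m(\La'',\beta'')\geq 2$, then $R^\La(\beta)$ has infinitely many bricks of the same dimension.
\item If $m(\La'',\beta'')\geq 3$, then $R^\La(\beta)$ is strictly wild.
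\end{enumerate}
\end{thm}

\begin{cor}\label{cor:stretch}
If $R^\La(\beta)$ has more than one simple module, then $R^{2\La}(2\beta)$ is brick-infinite and $R^{k\La}(k\beta)$ is strictly wild for all $k\geq3$.
\end{cor}

In affine type, with null root $\delta$, define the \emph{depth} of $R^\La(\beta)\neq0$ to be the largest $w$ such that $R^\La(\beta-w\delta)\neq0$.
For a block of a type $A$ Hecke algebra this is the usual weight.
We obtain a counterpart of Theorem~\ref{thm:speyer} in all affine types $ADE$.

\begin{cor}\label{cor:affine}
Let $\fg$ have type $A_n^{(1)}$, $D_n^{(1)}$ or $E_n^{(1)}$, and let $\La$ be a sum of at least two fundamental weights.
If $R^\La(\beta)$ has depth $w$, then it is strictly wild in each of the cases
\[
n\geq3 \text{ and } w\geq2,\qquad n=2\text{ and }w\geq3,\qquad n=1\text{ and }w\geq5.
\]
\end{cor}

For example, take an integral Ariki--Koike algebra of level at least $2$ with $e\geq4$.
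Any block containing a multipartition from which two rim $e$-hooks can be removed is strictly wild.
In level $2$, such blocks were shown to be brick-infinite in \cite{ALSW}.
Here \emph{integral} means that $q\neq 1$ and all cyclotomic parameters are powers of $q$.

In finite and affine types, the criterion applies whenever the multiplicity is large and $\La$ is not fundamental.

\begin{thm}\label{thm:bound}
Let $\fg$ have finite or affine type $ADE$.
There is a constant $N$, depending only on $\fg$, such that $R^\La(\beta)$ is strictly wild whenever it has more than $N$ simple modules, provided in the affine case that $\La$ is not a fundamental weight.
\end{thm}

\begin{cor}\label{cor:AK}
For each integer $e\geq3$ there is a constant $N$ such that every block with more than $N$ simple modules of an integral Ariki--Koike algebra with quantum characteristic $e$ is strictly wild.
The constant does not depend on the rank, the level or the field.
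\end{cor}

These results are not a classification.
Our criterion is sufficient but not necessary, and it says nothing when $\La$ is fundamental.
In particular it does not recover Theorem~\ref{thm:speyer}, which is used for level $1$ in Corollary~\ref{cor:AK}, and it does not settle the small cases left open in \cite{Sp,ALSW}.
We do not compute the constants $N$.

The proof starts from a familiar deformation, in which the roots of the cyclotomic polynomial are separated and $R^{\La'}(\beta')\otimes R^{\La''}(\beta'')$ appears in the generic fibre; compare \cite{DM,KKK}.
The Gabriel quiver of such a tensor product contains a square, as was used for non-integral Hecke algebras in \cite{ALSW}.
The difficulty is to return to the special fibre.
Wildness passes to degenerations \cite{Ge}, but strict wildness does not, because every algebra degenerates to a local one.
We show that a family of stable modules does survive degeneration if its class in the Grothendieck group of the special fibre is primitive.
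We then use the string parametrisation of simple modules to find such a family.

Section~\ref{sec:background} collects the results that we quote.
In Section~\ref{sec:reduction} we prove the degeneration result, for arbitrary algebras.
Section~\ref{sec:blocks} shows that the Gabriel quiver of $R^\La(\beta)$ is connected, and Section~\ref{sec:products} proves Theorem~\ref{thm:main}.
The remaining statements are deduced in Section~\ref{sec:applications}.

\section{Background}\label{sec:background}

Modules over algebras over a field are finite-dimensional, ungraded left modules.
We write $G_0(A)$ for the Grothendieck group of $A\lmod$.

\subsection{Bricks and stability}

A \emph{brick} is a module whose only endomorphisms are scalars, and an algebra is \emph{brick-infinite} if it has infinitely many isomorphism classes of bricks.
A finite-dimensional $\bbf$-algebra $A$ is \emph{strictly wild} if there is a fully faithful exact $\bbf$-linear functor $\bbf\langle X,Y\rangle\lmod\to A\lmod$.
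An algebra with a strictly wild quotient is strictly wild.
The next lemma is a case of Ringel's simplification \cite{Ri}.

\begin{lem}\label{lem:star}
Let $Y_0,\dots,Y_5$ be bricks over $A$ with $\Hom(Y_i,Y_j)=0$ for $i\neq j$.
If $\Ext^1(Y_0,Y_j)\neq0$ for $1\leq j\leq 5$, then $A$ is strictly wild.
\end{lem}

\begin{proof}
Choose cocycles $c_j:A\to\Hom_\bbf(Y_0,Y_j)$ representing nonzero classes.
Let $(g_j:V_0\to V_j)_{1\leq j\leq 5}$ be a representation of the star quiver with five arms.
Make $\bigoplus_{j=0}^5Y_j\otimes V_j$ into an $A$-module by adding the off-diagonal terms $c_j\otimes g_j$ to the direct sum action.
This defines an exact faithful functor.

A homomorphism between two such modules preserves the submodule given by the terms with $j\geq1$, and it induces maps of the form $1\otimes h_j$ on the six pieces.
Each $c_j\otimes(h_jg_j-g_j'h_0)$ is then a coboundary, so $h_jg_j=g_j'h_0$.
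The remaining off-diagonal part is therefore $A$-linear, and hence zero.
So the functor is full.
The path algebra of this star is strictly wild by \cite[Chapter XVIII, Corollary 4.7]{SS}.
\end{proof}

Let $\theta:G_0(A)\to\mathbb R$ be additive.
A module $M\neq0$ is \emph{$\theta$-semistable} if $\theta(M)=0$ and $\theta(Y)\leq0$ for all submodules $Y$.
It is \emph{$\theta$-stable} if moreover $\theta(Y)<0$ whenever $0\neq Y\neq M$.
Stable modules are bricks, and there are no nonzero maps between non-isomorphic ones.
We need two facts, both valid over any algebraically closed field, for $\theta$ with integer values.

\begin{enumerate}
\item[(S1)] If $M$ is $\theta$-semistable, then there are $k\geq1$ and a map $f:P_1\to P_0$ of projective modules such that $\dim\Hom(P_0,-)-\dim\Hom(P_1,-)=k\theta$ and $\Hom(f,M)$ is bijective.
This combines King's criterion \cite{Ki} with the description of semi-invariants as determinants \cite{DW,DZ}.

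\item[(S2)] Fix an acyclic quiver and a dimension vector killed by $\theta$.
The moduli space of $\theta$-semistable representations is the $\operatorname{Proj}$ of the ring of semi-invariants with weights $k\theta$, $k\geq0$.
It is projective, and non-isomorphic stable representations give distinct points \cite{Ki}.
So if there are infinitely many stable representations of this dimension vector, every semi-invariant of weight $k\theta$ with $k\geq1$ vanishes at some semistable representation.
\end{enumerate}

\subsection{KLR algebras}

Let $(a_{ij})_{i,j\in I}$ be the Cartan matrix of $\fg$, with $I$ finite.
We write $\alpha_i$, $h_i$ and $\La_i$ for the simple roots, simple coroots and fundamental weights.
Dominant weights are taken in $\bigoplus_i\bbn\La_i$, and $\beta$ lies in $\bigoplus_i\bbn\alpha_i$.
Put $Q_{ii}=0$ and $Q_{ij}(u,v)=\pm(u-v)^{-a_{ij}}$ for $i\neq j$, with signs such that $Q_{ij}(u,v)=Q_{ji}(v,u)$.

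Let $\beta$ have height $n$.
The KLR algebra $R(\beta)$ for these polynomials \cite{KL1,KL2,Ro} has the usual generators $y_1,\dots,y_n$, $\psi_1,\dots,\psi_{n-1}$ and $e(\bi)$, where $\bi=i_1\cdots i_n$ runs over the words of content $\beta$.
The algebra $R^\La(\beta)$ is its quotient by the elements $y_1^{\La(h_{i_1})}e(\bi)$, and is finite-dimensional.
Since $Q_{ij}$ depends only on $u-v$, adding the same scalar to every $y_r$ defines an automorphism of $R(\beta)$.

We use the following results of Kang and Kashiwara \cite{KK}.
There are exact functors $F_i:R^\La(\beta)\lmod\to R^\La(\beta+\alpha_i)\lmod$ with exact right adjoints $E_i$.
They satisfy $E_jF_i\cong F_iE_j$ for $i\neq j$, and
\begin{equation}\label{eq:sl2}
E_iF_i\cong F_iE_i\oplus\mathrm{Id}^{\oplus k}\quad\text{on }R^\La(\beta)\lmod,\qquad\text{if }k=(\La-\beta)(h_i)\geq0.
\end{equation}
The rational Grothendieck group of projective $R^\La(\beta)$-modules is $V(\La)_{\La-\beta}$, taken over $\mathbb Q$, and $R^\La(\beta)e(\bi)$ corresponds to $f_{i_n}\cdots f_{i_1}v_\La$.
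By \cite{CR}, two algebras $R^\La(\beta)$ whose weights $\La-\beta$ are conjugate under the Weyl group are derived equivalent.

The character of a module $M$ is $\ch M=\sum_\bi(\dim e(\bi)M)\,\bi$.
We recall the following from \cite[Sections 2.6 and 3.2]{KL1} and \cite{KL2}; see also \cite{LV}.
All modules in this list have the $y_r$ acting nilpotently.

\begin{enumerate}
\item[(K1)] Characters of simple modules are linearly independent, and every simple module is self-dual.
Hence $\Ext^1(L,L')\cong\Ext^1(L',L)$ for simple $R^\La(\beta)$-modules $L$ and $L'$.

\item[(K2)] The character of an induction product $M\circ M'$ is the shuffle product $\ch M\cdot\ch M'$.

\item[(K3)] If $L$ is simple and $E_iL\neq0$, then $E_iL$ has a simple socle, which determines $L$.
By adjunction, $F_iL$ is zero or has a simple head.

\item[(K4)] If $L$ is simple and $a$ is maximal with $E_i^aL\neq0$, then $\frac1{a!}\ch E_i^aL$ is the character of a simple module.
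This module and $a$ determine $L$.
\end{enumerate}

\subsection{Strings}

Let $\partial_i$ delete the last letter of a word if that letter is $i$, and kill the word otherwise.
Then $\partial_i\ch M=\ch E_iM$, and $\partial_i$ is a derivation of the shuffle product.
The divided power $\partial_i^{(a)}=\partial_i^a/a!$ sends characters to characters, because a nil-Hecke algebra acts on $E_i^aM$.

Fix a sequence $j_1,j_2,\dots$ in which every element of $I$ occurs infinitely often.
For a finitely supported sequence $\ba$ in $\bbn$ with $\sum_ka_k\alpha_{j_k}=\beta$, set
\[
\lambda_\ba=\cdots\partial_{j_2}^{(a_2)}\partial_{j_1}^{(a_1)}.
\]
This is a linear form on the span of the words of content $\beta$, and it takes \emph{integer} values on characters.
For $x\neq0$ in this span, let $\nu(x)$ be the lexicographically largest $\ba$ with $\lambda_\ba(x)\neq0$.
It is found by applying the largest possible power of each $\partial_{j_k}$ in turn.
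We call $x$ \emph{monic} if $\lambda_{\nu(x)}(x)=1$.
On simple characters, $\nu$ is the usual string parametrisation of the crystal.

\begin{lem}\label{lem:string}
Simple characters are monic and have distinct values of $\nu$.
If $x$ and $x'$ are monic, then so is $xx'$, and $\nu(xx')=\nu(x)+\nu(x')$.
\end{lem}

\begin{proof}
The first statement follows by iterating (K4).
The second follows from the Leibniz rule $\lambda_\ba(xx')=\sum_{\mathbf b+\mathbf c=\ba}\lambda_{\mathbf b}(x)\lambda_{\mathbf c}(x')$.
\end{proof}

For a pair $p=(\La,\beta)$, let $C(p)$ be the $\mathbb Q$-span of the characters of $R^\La(\beta)$-modules.
Its dimension is $m(p)$.

\begin{lem}\label{lem:ring}
\begin{enumerate}
\item $C(\La'+\La'',\beta)=\sum_{\beta'+\beta''=\beta}C(\La',\beta')\,C(\La'',\beta'')$.
\item If $m(p')$ and $m(p'')$ are nonzero, then $m(p'+p'')\geq m(p')+m(p'')-1$.
\end{enumerate}
\end{lem}

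\begin{proof}
The space $C(\La,\beta)$ consists of the sums $\sum_\bi\xi(f_{i_n}\cdots f_{i_1}v_\La)\,\bi$, where $\xi$ is a linear form on $V(\La)_{\La-\beta}$.
The shuffle product is dual to the coproduct, and $v_{\La'}\otimes v_{\La''}$ generates a copy of $V(\La'+\La'')$.
This gives (i).
By Lemma~\ref{lem:string}, products of simple characters in $C(p')$ and $C(p'')$ take at least $m(p')+m(p'')-1$ different values of $\nu$.
Elements with different values of $\nu$ are linearly independent, so (ii) follows.
\end{proof}

\section{Reduction theorem}\label{sec:reduction}

Let $\cO=\bbf[[t]]$, and let $\bbk$ be an algebraic closure of $\bbf((t))$.
Let $B$ be an $\cO$-algebra that is free of finite rank, and put $\bar B=B/tB$ and $B_\bbk=\bbk\otimes_\cO B$.

Every $B_\bbk$-module $Z$ is defined over a finite extension $K$ of $\bbf((t))$.
The valuation ring $\cO_K$ is a complete discrete valuation ring with residue field $\bbf$; let $\pi$ be a uniformiser.
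If $M$ is a $B$-stable $\cO_K$-lattice in a $K$-form of $Z$, we call $\bar M=M/\pi M$ a \emph{reduction} of $Z$.
Its class $[Z]\in G_0(\bar B)$ depends only on $Z$.
Thus any additive $\theta:G_0(\bar B)\to\mathbb R$ also defines a notion of stability for $B_\bbk$-modules.

The following lemma is Langton's argument \cite{La}, written for modules.

\begin{lem}\label{lem:langton}
If $\theta$ has integer values, then every $\theta$-semistable $B_\bbk$-module has a $\theta$-semistable reduction.
\end{lem}

\begin{proof}
Let $M$ be a lattice such that $\bar M$ is not semistable.
The submodules of $\bar M$ on which $\theta$ is maximal are closed under sums, so there is a largest one, $Y$.
Then $\theta(Y)>0$, and $\theta$ is negative on every nonzero submodule of $\bar M/Y$.
The preimage $M'\subset M$ of $Y$ is a lattice, and there is an exact sequence
\[
0\to\bar M/Y\to\bar M'\to Y\to0.
\]
Define $Y'\subseteq\bar M'$ in the same way as $Y$.
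The sequence shows that $\theta(Y')\leq\theta(Y)$, and that $Y'$ embeds in $Y$ if equality holds.

Suppose that repeating this construction never gives a semistable reduction.
After discarding finitely many steps, we have lattices $M_0\supset M_1\supset\cdots$ for which all the maps $Y_{k+1}\to Y_k$ are isomorphisms.
Then $M_{k+2}+\pi M_k=M_{k+1}$, and hence $M_k+\pi M_0=M_1$ for all $k\geq1$.
Put $r=\dim\bar M_0/Y_0$.
The $\cO_K/\pi^k$-module $M_0/M_k$ has length $kr$ and is generated by $r$ elements, so it is free.
By completeness, $M_0$ maps onto $\varprojlim M_0/M_k$, which is $\cO_K$-free with reduction $\bar M_0/Y_0$.
The kernel spans a submodule of class $[Y_0]$ in the given $B_\bbk$-module, contradicting semistability.
\end{proof}

We call an element of $G_0(\bar B)$ \emph{primitive} if it is not divisible by any integer greater than $1$.
The Euler form of a quiver is denoted $\langle-,-\rangle$.

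\begin{thm}\label{thm:reduction}
Let $\Gamma$ be a finite acyclic quiver and let $\Phi:\bbk\Gamma\lmod\to B_\bbk\lmod$ be an exact $\bbk$-linear functor.
Let $\bd$ be a dimension vector, and put $d=[\Phi(X)]$ for $X$ of dimension vector $\bd$.
Assume the following.
\begin{enumerate}
\item[\textup{(a)}] For every $X$, each submodule of $\Phi(X)$ is $\Phi(X')$ for a submodule $X'$ of $X$.
Moreover, $\Phi$ sends non-split short exact sequences to non-split ones.
\item[\textup{(b)}] The class $d\in G_0(\bar B)$ is primitive.
\item[\textup{(c)}] There is a nonempty open subset $U$ of $d^\perp\subset\Hom(G_0(\bar B),\mathbb R)$ such that, for each $\theta\in U$, there are infinitely many non-isomorphic $(\theta\circ\Phi)$-stable representations of dimension vector $\bd$.
\end{enumerate}
Then $\bar B$ has infinitely many bricks of class $d$.
If in addition $\langle\bd,\bd\rangle<0$, then $\bar B$ is strictly wild.
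\end{thm}

\begin{proof}
Only finitely many classes occur among the proper nonzero submodules of $\bar B$-modules of class $d$.
By (b), none of them is a rational multiple of $d$.
We may therefore choose a rational $\theta\in U$ that vanishes on none of them, and rescale it to have integer values.
Every $\theta$-semistable $\bar B$-module of class $d$ is then $\theta$-stable.

Let $\mathcal X$ be the set of $(\theta\circ\Phi)$-semistable representations of dimension vector $\bd$.
For $X\in\mathcal X$, the module $\Phi(X)$ is semistable by (a).
By Lemma~\ref{lem:langton} it has a semistable, and hence stable, reduction.
We claim that infinitely many isomorphism classes of stable $\bar B$-modules arise in this way.

Suppose that $Y_1,\dots,Y_r$ were all of them.
Apply (S1) to their direct sum to obtain $k\geq1$ and $\bar f:\bar P_1\to\bar P_0$.
Since $\cO$ is complete, $\bar f$ lifts to a map $f:P_1\to P_0$ of projective $B$-modules.
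The functors $\Hom_B(P_s,\Phi(-))$ are exact, so they are represented by projective $\bbk\Gamma$-modules $P_s'$, and $f$ induces a map $f':P_1'\to P_0'$.
We have
\[
\dim\Hom(P_0',-)-\dim\Hom(P_1',-)=k\,\theta\circ\Phi.
\]
Thus $X\mapsto\det\Hom(f',X)$ is a semi-invariant of weight $k\,\theta\circ\Phi$.
By (c) and (S2), it vanishes at some $X\in\mathcal X$.
Let $M$ be a lattice in $\Phi(X)$ with stable reduction.
Then $\Hom_B(f,M)$ is a map between free $\cO_K$-modules of equal rank, with determinant zero.
Its reduction $\Hom(\bar f,\bar M)$ is therefore not bijective.
So $\bar M$ is not isomorphic to any $Y_j$.
This proves the claim, and with it the first assertion.

Now suppose that $\langle\bd,\bd\rangle<0$.
Take $X,X'\in\mathcal X$, and take lattices $M\subset\Phi(X)$ and $M'\subset\Phi(X')$ with stable reductions, over a common ring $\cO_K$.
Let $P_\bullet$ be a resolution of $M$ by finitely generated projective $\cO_K\otimes_\cO B$-modules.
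Since $M$ is $\cO_K$-free, $P_\bullet$ reduces to a projective resolution of $\bar M$.
The complex $\Hom(P_\bullet,M')$ consists of free $\cO_K$-modules, so the dimensions of its cohomology groups cannot decrease on passing from the generic to the special fibre.
Together with (a), this gives
\[
\dim\Ext^1_{\bar B}(\bar M,\bar M')\geq\dim\Ext^1_{B_\bbk}(\Phi(X),\Phi(X'))\geq\dim\Ext^1_{\bbk\Gamma}(X,X')\geq-\langle\bd,\bd\rangle>0.
\]
Hence any six non-isomorphic stable reductions satisfy the hypotheses of Lemma~\ref{lem:star}.
\end{proof}

\section{Connectedness of the Gabriel quiver}\label{sec:blocks}

To pass from a count of simple modules to the existence of extensions between them, we need $R^\La(\beta)$ to be a block.
For Ariki--Koike algebras this is the theorem of Lyle and Mathas \cite{LM}.
The general statement is closely related to the conjectural description of the centre, for which see \cite{SVV,HMSW}.
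We include a proof in the form that we need.

\begin{lem}\label{lem:weights}
Let $\mu\neq\La$ be a weight of $V(\La)$, and let $J$ be the set of $i\in I$ such that $\mu+\alpha_i$ is a weight.
Join distinct $i,j\in J$ when $\mu+\alpha_i+\alpha_j$ is a weight.
The resulting graph is connected.
\end{lem}

\begin{proof}
Consider the injective hull of $\bigoplus_iS_i^{\oplus\La(h_i)}$ among locally nilpotent modules over the complex preprojective algebra of $\fg$, where the $S_i$ are the vertex simple modules.
Let $\mathfrak L(\beta)$ be the projective variety of its submodules with dimension vector $\beta$.
This is homeomorphic to Nakajima's Lagrangian quiver variety \cite{Lu,ST}.
It is therefore nonempty exactly when $\La-\beta$ is a weight of $V(\La)$, and it is homotopy equivalent to the smooth quiver variety \cite{Na1,Na2}.
The latter is connected \cite{CB}.

Write $\mu=\La-\beta$, and let $\mathfrak L_i\subseteq\mathfrak L(\beta)$ be the closed set of submodules having $S_i$ as a quotient.
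These sets cover $\mathfrak L(\beta)$.
If $\mathfrak L_i\neq\varnothing$, then $\mathfrak L(\beta-\alpha_i)\neq\varnothing$, so $i\in J$.
Conversely, if $i\in J$, then the Chevalley generator maps $V(\La)_\mu$ to $V(\La)_{\mu+\alpha_i}$ nontrivially.
In Nakajima's construction this map is given by the correspondence of pairs of submodules with quotient $S_i$, so $\mathfrak L_i\neq\varnothing$.
Finally, if $\mathfrak L_i\cap\mathfrak L_j\neq\varnothing$ with $i\neq j$, then $\mathfrak L(\beta-\alpha_i-\alpha_j)\neq\varnothing$.
The lemma now follows from the connectedness of $\mathfrak L(\beta)$.
\end{proof}

\begin{prop}\label{prop:block}
Every nonzero $R^\La(\beta)$ is indecomposable.
\end{prop}

\begin{proof}
We use induction on the height of $\beta$, and may assume $\beta\neq0$.
Derived equivalences preserve indecomposability, so we may also assume that $\mu=\La-\beta$ satisfies $\mu(h_i)\geq0$ for all $i$.
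Let $J$ be as in Lemma~\ref{lem:weights}.

Let $i\in J$.
By \eqref{eq:sl2}, the identity functor of $R^\La(\beta-\alpha_i)\lmod$ is a summand of $E_iF_i$.
So $F_i$ kills no simple module and splits no non-split extension.
By (K3), it sends each simple module into a single block of $R^\La(\beta)$.
Two simple modules with a non-split extension must be sent into the same block.
By induction, the whole image of $F_i$ lies in one block $b_i$.
Every simple $R^\La(\beta)$-module $L$ has $E_iL\neq0$ for some $i\in J$, and then lies in $b_i$.

By Lemma~\ref{lem:weights}, it remains to prove that $b_i=b_j$ when $i,j\in J$ are distinct and $\eta=\mu+\alpha_i+\alpha_j$ is a weight.
As $\eta-\alpha_i$ and $\eta-\alpha_j$ are weights too, $\mathfrak{sl}_2$-theory shows that $f_i$ and $f_j$ are both nonzero on $V(\La)_\eta$.

We check that $\eta(h_i+h_j)>0$.
If $a_{ij}\geq-1$, this follows from the dominance of $\mu$.
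If $a_{ij}\leq-2$, restrict $V(\La)$ to the rank two subalgebra for $\{i,j\}$.
Then $\eta$ is a weight of a nontrivial irreducible summand, with highest weight $\kappa$ say.
Both $\alpha_i$ and $\alpha_j$ are non-positive on $h_i+h_j$, so $\eta(h_i+h_j)\geq\kappa(h_i+h_j)>0$.

By symmetry we may now assume that $\eta(h_j)\geq1$.
Let $X$ be the regular $R^\La(\beta-\alpha_i-\alpha_j)$-module.
Then $X$ is a summand of $E_jF_jX$ by \eqref{eq:sl2}, so
\[
\Hom(F_jF_iX,F_iF_jX)\cong\Hom(F_iX,F_iE_jF_jX)\supseteq\End(F_iX)\neq0.
\]
Hence $b_i=b_j$.
\end{proof}

\section{Products of two blocks}\label{sec:products}

This section proves Theorem~\ref{thm:main}.
Keep its notation, let $\beta'$ and $\beta''$ have heights $n'$ and $n''$, and put
\[
A=R^{\La'}(\beta')\otimes R^{\La''}(\beta'').
\]

\subsection{The deformation}

Let $S$ be $\bbf$, $\cO$ or $\bbk$, where $t=0$ in $\bbf$, and let $X$ be an $S\otimes A$-module.
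Regard $X$ as a module for $R(\beta')\otimes R(\beta'')$, and twist it by the automorphism adding $t$ to every $y_r$ in the second factor.
Call the result $X^t$, and define
\[
\Phi_S(X)=R(\beta)e(\beta',\beta'')\otimes_{R(\beta')\otimes R(\beta'')}X^t.
\]
Here $e(\beta',\beta'')$ is the identity element of the subalgebra $R(\beta')\otimes R(\beta'')$.
By the basis theorem for KLR algebras, $\Phi_S(X)=\bigoplus_w\psi_w\otimes X^t$, where $w$ runs over the $(n',n'')$-shuffles.
So $\Phi_S$ is exact and commutes with change of scalars.
The functor $\Phi_\bbf$ is ordinary induction.

Let $B$ be the image of $\cO\otimes R(\beta)$ in $\End_\cO(\Phi_\cO(\cO\otimes A))$.
It is free of finite rank over $\cO$.
Every $X$ is a quotient of a free module, so $\Phi_S(X)$ is a $B$-module.

\begin{lem}\label{lem:deform}
\begin{enumerate}
\item $\bar B$ is a quotient of $R^\La(\beta)$.
\item Every submodule of $\Phi_\bbk(X)$ is $\Phi_\bbk(X')$ for a submodule $X'$ of $X$, and $\Phi_\bbk$ sends non-split short exact sequences to non-split ones.
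\end{enumerate}
\end{lem}

\begin{proof}
(i) By the Mackey filtration \cite[Proposition 2.18]{KL1}, the restriction of $\Phi_\cO(X)$ to $R(\alpha_i)\otimes R(\beta-\alpha_i)$ has a filtration with at most two steps.
On one step $y_1$ acts as it does on $X^t$, and on the other it acts as $y_{n'+1}$ does on $X^t$.
Hence
\[
y_1^{\La'(h_{i_1})}(y_1-t)^{\La''(h_{i_1})}e(\bi)=0
\]
in $B$.
Modulo $t$, this is the cyclotomic relation for $\La$.

(ii) Filter $\Phi_\bbk(X)$ by the length of $w$.
On the piece indexed by $w$, the only joint eigenvalue of $y_1,\dots,y_n$ is the rearrangement by $w$ of $z=(0^{n'},t^{n''})$.
Let $\Psi$ be the exact functor that takes the generalised joint eigenspace for $z$.
Since $t\neq0$ in $\bbk$, we have $\Psi\Phi_\bbk(X)=1\otimes X^t$.
Applying $\Psi$ to a splitting proves the second assertion.

Let $\varphi_r$ be the intertwiner defined by $\varphi_re(\bi)=\psi_re(\bi)$ if $i_r\neq i_{r+1}$, and by $\varphi_re(\bi)=(\psi_ry_r-y_r\psi_r)e(\bi)$ otherwise.
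By \cite[Section 1.3]{KKK},
\[
\varphi_ry_k=y_{s_r(k)}\varphi_r,\qquad
\varphi_r^2e(\bi)=\bigl(Q_{i_ri_{r+1}}(y_r,y_{r+1})+\delta_{i_r,i_{r+1}}\bigr)e(\bi).
\]
So $\varphi_r$ is injective on a generalised eigenspace where $y_r$ and $y_{r+1}$ have different eigenvalues, and it exchanges those eigenvalues.
It follows that $\Psi$ is nonzero on every nonzero subquotient of $\Phi_\bbk(X)$.
Given a submodule $Z$, put $X'=\Psi(Z)\subseteq X$.
Then $\Phi_\bbk(X')\subseteq Z$ and $\Psi(Z/\Phi_\bbk(X'))=0$, so $Z=\Phi_\bbk(X')$.
\end{proof}

By (i) and (K1), we may identify classes in $G_0(\bar B)$ with their characters.
Each $\lambda_\ba$ is then an integer-valued form on $G_0(\bar B)$.
For a simple $A$-module $L\otimes M$, (K2) gives
\begin{equation}\label{eq:class}
[\Phi_\bbk(\bbk\otimes L\otimes M)]=\ch L\cdot\ch M.
\end{equation}
These classes need not be linearly independent.
So we cannot prescribe the values of $\theta$ on them freely, and the quiver has to be chosen with some care.

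\subsection{The quiver}

Call two non-isomorphic simple modules \emph{adjacent} if they have a non-split extension.
By (K1) and Proposition~\ref{prop:block}, adjacency defines a connected graph on the simple modules of each tensor factor of $A$.
We abbreviate $\nu(\ch L)$ to $\nu(L)$.

Choose adjacent simple $R^{\La'}(\beta')$-modules $L_0$ and $L_1$ with $\nu(L_0)<\nu(L_1)$.
For part (i) of the theorem, choose simple $R^{\La''}(\beta'')$-modules $M_0$ and $M_1$ in the same way.

For part (ii), choose instead a path of three distinct simple $R^{\La''}(\beta'')$-modules.
At least one end of the path has either the largest or the smallest of the three values of $\nu$.
Call that end $M_*$.
The other two modules are adjacent; call them $M_0$ and $M_1$, with $\nu(M_0)<\nu(M_1)$.
Put
\[
T_*=\begin{cases}
L_1\otimes M_*&\text{if $\nu(M_*)$ is the largest of the three values,}\\
L_0\otimes M_*&\text{if it is the smallest.}
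\end{cases}
\]

In both cases put $T_{ab}=L_a\otimes M_b$ for $a,b\in\{0,1\}$.
Let $x_{ab}$ and $x_*$ be the classes \eqref{eq:class} attached to $T_{ab}$ and $T_*$.
By Lemma~\ref{lem:string} they are monic, and
\begin{equation}\label{eq:order}
\nu(x_{00})<\nu(x_{10})<\nu(x_{11}),\qquad \nu(x_{00})<\nu(x_{01})<\nu(x_{11}).
\end{equation}
In case (ii), $\nu(x_*)$ is either greater than $\nu(x_{11})$ or smaller than $\nu(x_{00})$.

In the Gabriel quiver of $A$, the four vertices $T_{ab}$ form a square, and $T_*$ is joined to one of its corners.
Each of these edges carries arrows in both directions.
Let $\Gamma$ be the square in case (i), and the square together with $T_*$ in case (ii).
Orient $\Gamma$ so that every vertex is a source or a sink, with $T_*$ a source in case (ii).

As $\Gamma$ has no paths of length two, $\bbf\Gamma$ is a quotient of the basic algebra of $A$.
Thus $\bbk\Gamma\lmod$ is a full subcategory of $(\bbk\otimes A)\lmod$ that is closed under submodules.
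Let $\Phi$ be the restriction of $\Phi_\bbk$ to it.
By Lemma~\ref{lem:deform}, $\Phi$ satisfies hypothesis (a) of Theorem~\ref{thm:reduction}.

Put $s=x_{00}+x_{10}+x_{01}+x_{11}$.
By \eqref{eq:order}, $s$ is monic and $\nu(s)=\nu(x_{11})$.

\begin{lem}\label{lem:theta}
There is an additive map $\theta_0:G_0(\bar B)\to\mathbb R$ with $\theta_0(s)=0$ that is positive on the two sources of the square and negative on its two sinks.
In case (ii), we can also arrange that $\theta_0(x_*)=0$.
\end{lem}

\begin{proof}
We take $\theta_0=\sum_\ba c_\ba\lambda_\ba$, where $\ba$ runs over the values of $\nu$ on our four or five classes.
For any one of these classes $x$,
\[
\theta_0(x)=c_{\nu(x)}+\sum_{\ba<\nu(x)}c_\ba\lambda_\ba(x).
\]
We choose the coefficients in increasing order of $\ba$.
At $\nu(x_{00})$, arrange that $\theta_0(x_{00})=1$.
At $\nu(x_{10})$ and $\nu(x_{01})$, take the coefficients so negative that $\theta_0(x_{10})$ and $\theta_0(x_{01})$ are both less than $-1$.
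This is possible even if these two values of $\nu$ coincide.
At $\nu(x_{11})$, arrange that $\theta_0(s)=0$, which forces $\theta_0(x_{11})>0$.
At $\nu(x_*)$, which differs from all the other values, arrange that $\theta_0(x_*)=0$.
Finally, replace $\theta_0$ by $-\theta_0$ if $T_{00}$ is a sink.
\end{proof}

For $c\in\bbk^\times$, let $X_c$ be the representation of the square with $\bbk$ at each vertex, in which one fixed arrow acts by $c$ and the other three act by $1$.
These representations are pairwise non-isomorphic.
A proper nonzero subrepresentation consists either of some sinks, or of both sinks and one source.
So every $X_c$ is $(\theta_0\circ\Phi)$-stable.

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:deform}(i), it suffices to prove the statements for $\bar B$.
We check the remaining hypotheses of Theorem~\ref{thm:reduction}.

(i) Take $\bd=(1,1,1,1)$, so that $d=s$.
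This class is monic, and hence primitive.
The $X_c$ remain stable for all $\theta\in d^\perp$ close to $\theta_0$, which gives (c).

(ii) Let $\bd$ take the value $2$ at each vertex of the square and $1$ at $T_*$.
Then $d=2s+x_*$, and
\[
\langle\bd,\bd\rangle=(4\cdot4+1)-(4\cdot4+2)=-1.
\]
Since $\nu(s)\neq\nu(x_*)$, the integer $\lambda_{\nu(d)}(d)$ is $1$ or $2$.
The integer $\lambda_{\nu(x_*)}(d)=2\lambda_{\nu(x_*)}(s)+1$ is odd.
So $d$ is primitive, which is (b).

For $c\neq c'$, extend $X_c\oplus X_{c'}$ to a representation $X_{c,c'}$ of dimension vector $\bd$, by sending a basis vector at $T_*$ to a vector with nonzero components in both summands.
Different unordered pairs $\{c,c'\}$ give non-isomorphic representations.

Let $X'$ be a proper nonzero subrepresentation of $X_{c,c'}$.
Since $\theta_0(x_*)=0$, we have $\theta_0(\Phi(X'))\leq0$.
Equality holds only if the restriction of $X'$ to the square is $0$, $X_c$, $X_{c'}$ or $X_c\oplus X_{c'}$.
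In that case $X'$ vanishes at $T_*$, since otherwise it would be the whole representation.
So $[\Phi(X')]$ is then $s$ or $2s$.

There are only finitely many possible dimension vectors for $X'$.
Hence every $X_{c,c'}$ is $(\theta\circ\Phi)$-stable for all $\theta\in d^\perp$ that are close enough to $\theta_0$ and satisfy $\theta(s)<0$.
These $\theta$ form an open subset of $d^\perp$.
It is nonempty, because $s$ and $x_*$ have different values of $\nu$ and so are linearly independent.
This gives (c), and $\bar B$ is strictly wild.\qed

\section{Blocks with many simple modules}\label{sec:applications}

Call a pair $p=(\La,\beta)$ \emph{large} if $p=p'+p''$ with $m(p')\geq2$ and $m(p'')\geq3$.
By Theorem~\ref{thm:main}, large pairs give strictly wild algebras.
Weight multiplicities are invariant under the Weyl group, so being large depends only on $\La$ and the orbit of $\La-\beta$.

\begin{proof}[Proof of Corollary~\ref{cor:stretch}]
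Let $p=(\La,\beta)$ with $m(p)\geq2$.
Lemma~\ref{lem:ring}(ii) gives $m((k-1)p)\geq k$ for $k\geq2$.
Apply Theorem~\ref{thm:main} to $kp=p+(k-1)p$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:affine}]
We show that $(\La,\beta)$ is large.
Write $\La=\La'+\La''$ with both summands nonzero.
By Lemma~\ref{lem:ring}(i), we can write $\beta-w\delta=\gamma'+\gamma''$ with $m(\La',\gamma')$ and $m(\La'',\gamma'')$ nonzero.

An integrable highest weight module of positive level is free over the enveloping algebra of the negative part of the homogeneous Heisenberg subalgebra \cite[Lemma 9.13]{Kac}.
Hence $m(\La',\gamma'+k\delta)$ and $m(\La'',\gamma''+k\delta)$ are at least the number $P_n(k)$ of $n$-tuples of partitions of total size $k$.
It is therefore enough to write $w=w'+w''$ with $P_n(w')\geq2$ and $P_n(w'')\geq3$.
The function $P_n$ is non-decreasing, and
\[
P_n(1)=n,\qquad P_2(2)=5,\qquad P_1(2)=2,\qquad P_1(3)=3.
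\]
So we may take $w'=1$ if $n\geq2$, and $w'=2$ if $n=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
It suffices to show that $m$ is bounded on the pairs that are not large, excluding fundamental $\La$ in affine type.
This statement does not involve the field.
Suppose that $p_1,p_2,\dots$ are such pairs, with $1<m(p_k)\to\infty$.

We first find a finite set $\mathcal G$ of pairs $g=(\La_j,\gamma)$ with $m(g)>0$, having the following property.
Whenever some $p_k$ is written as a sum of pairs with fundamental highest weights and nonzero multiplicities, all the summands lie in $\mathcal G$.

In finite type, we take all such pairs.
In affine type, we first use the Weyl group to assume that $(\La-\beta)(h_j)\geq0$ for all $j$, for each $p_k=(\La,\beta)$.
By the previous proof, $p_k$ has depth at most $4$.
Every dominant weight below $\La$ is a weight of $V(\La)$ \cite[Proposition 12.5]{Kac}, so $\beta-5\delta$ has a negative coefficient.
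After passing to a subsequence, this is the coefficient of the same $\alpha_i$ for all $k$.
Deleting $i$ leaves a diagram of finite type, so each $V(\La_j)$ has only finitely many weights $\La_j-\gamma$ in which the coefficient of $\alpha_i$ in $\gamma$ is smaller than that in $5\delta$.
These give the required set $\mathcal G$.

By Lemma~\ref{lem:ring}(i), $C(p_k)$ is the sum of the spaces $\prod_{g\in\mathcal G}C(g)^{u_g}$ over all $u\in\bbn^{\mathcal G}$ with $\sum_gu_gg=p_k$.
Choose one such $u$ for each $k$.
Pass to a subsequence along which each coordinate of $u$ is constant or tends to infinity.
Let $\mathcal G_\infty$ be the set of coordinates of the second kind, and let $\mathcal S$ be the monoid that it generates.
Then $p_k\in p+\mathcal S$ for a fixed pair $p$.

Suppose that some $\sigma\in\mathcal S$ has $m(\sigma)\geq2$.
For large $k$, we have $p_k=\sigma+(2\sigma+\rho)$ with $\rho$ a sum of elements of $\mathcal G$.
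Lemma~\ref{lem:ring}(ii) gives $m(2\sigma+\rho)\geq3$, so $p_k$ is large, contrary to assumption.
Hence $m(\sigma)=1$ for all $\sigma\in\mathcal S$.

Now consider the solutions $(u,v)\in\bbn^{\mathcal G}\times\bbn^{\mathcal G_\infty}$ of
\[
\sum_{g\in\mathcal G}u_gg=p+\sum_{g\in\mathcal G_\infty}v_gg.
\]
By Dickson's lemma, there are finitely many coordinatewise minimal solutions $(u^1,v^1),\dots,(u^r,v^r)$.
Put $\sigma_l=\sum_gv^l_gg$.
If $\sum_gu_gg=p_k$, then $u$ extends to a solution $(u,v)$, which lies above some $(u^l,v^l)$.
For this $l$ we have $p_k-p-\sigma_l\in\mathcal S$, and
\[
\prod_gC(g)^{u_g}\subseteq C(p+\sigma_l)\,C(p_k-p-\sigma_l).
\]
The last factor is one-dimensional.
Therefore $m(p_k)\leq\sum_{l=1}^rm(p+\sigma_l)$ for all $k$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:AK}]
By \cite{BK,LM}, the blocks in question are algebras $R^\La(\beta)$ of type $A_{e-1}^{(1)}$.
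In level at least $2$, apply Theorem~\ref{thm:bound}.
In level $1$, a block of weight $w$ has $P_{e-1}(w)$ simple modules.
So a block with more than $P_{e-1}(2)$ simple modules has weight at least $3$, and is strictly wild by Theorem~\ref{thm:speyer}.
\end{proof}

\end{document}
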